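\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\kD}{\mathcal D}
\newcommand{\kE}{\mathcal E}
\newcommand{\kK}{\mathcal K}
\newcommand{\kM}{\mathcal M}
\newcommand{\kQ}{\mathcal Q}
\newcommand{\kV}{\mathcal V}
\newcommand{\Int}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Construction of Discrete Tangent Bundles\\ from Curve Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Cuell and Patrick discretize a tangent bundle by attaching a curve segment to each tangent vector. Their construction rests on the fact that, for small time steps, the endpoints of the segments define a diffeomorphism onto a neighborhood of the diagonal, with arbitrarily large velocities admitted as the step decreases. We prove this from one contraction estimate in a chart, together with compactness. The tubular neighborhood, the blow-up in a vector bundle, and the semiglobal inverse function theorem of the original proof are not needed. Two derivatives of the endpoint maps suffice, and an example shows that one does not.
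\end{abstract}

\section{Introduction}

A discrete phase space over a manifold $\kM$, in the approach of Cuell and Patrick~\cite{CP}, is assembled from
\begin{enumerate}
\item a time step $h>0$;
\item for each $v\in T\kM$, a curve segment of duration $h$ which is tangent to $v$;
\item the terminal point $\partial_h^+(v)$ and the initial point $\partial_h^-(v)$ of that segment.
\end{enumerate}
For these data to support a variational principle, and to correspond to the usual discrete mechanics on pairs of configurations~\cite{MW}, the map
\[
  \partial_h^\pm\equiv(\partial_h^+,\partial_h^-)\colon T\kM\to\kM\times\kM
\]
must restrict to a diffeomorphism onto a neighborhood of the diagonal. At $h=0$ this map collapses every fiber to a point, so the inverse function theorem does not apply there. That the restriction exists for small $h>0$, over any relatively compact open set, is Proposition~1 of~\cite{CP}. It is the result which connects curve segments to the discrete mechanics of that article, and we take it as the main theorem. It is Theorem~\ref{thm:main} below.

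The proof in~\cite{CP} constructs a tubular neighborhood of the diagonal with prescribed derivative, divides by $h$ in the normal bundle, and inverts the resulting map near $\{0\}\times T\kM$. It imports two results from~\cite{CPskew}: a smooth division theorem for maps into vector bundles, and a semiglobal inverse function theorem. Fern\'andez, Graiff Zurita and Grillo~\cite{FGG} use the proposition for forced systems. They report an obscure point in it and reprove part of it; we have not compared the details of that partial argument with ours. For the segments of a second order differential equation, Marrero, Mart\'in de Diego and Mart\'inez~\cite{MMM} obtain a version near one point of $\kM$ from the theory of two-point boundary value problems. When $\partial_h^\pm(v)$ depends only on $hv$, as for discretization maps~\cite{BM}, rescaling removes the singularity, but general segments have no such scaling.

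In this article we do not construct a desingularized map on the manifold. Two vectors with the same endpoints have nearly the same base point, and so they lie in one convex coordinate ball of $T\kM$, whose radius may be large. On such a ball, $\partial_h^\pm$ is a linear isomorphism composed with a small perturbation of the identity. The conclusions drawn from this do not depend on the chart, so nothing has to be glued. Also, injectivity is needed only for one $h$ at a time, and it passes to increasing unions; this is how all velocities are reached.

The passage to a difference quotient in a chart comes from the Euclidean illustration in~\cite{CP}. The contraction estimate is the one in the textbook proof of the inverse function theorem. The compactness argument adapts the standard proof that embeddings are stable~\cite[Chapter~2]{Hirsch}, with the diagonal replaced by the pairs of vectors that share a fiber. Our contribution is to show that these ingredients prove the whole theorem.

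\emph{Conventions.} Manifolds are smooth, finite dimensional, Hausdorff and second countable, and $\tau\colon T\kM\to\kM$ is the projection. The diagonal of $A\times A$ is $\Delta(A)$. \emph{For small $h$} means for all $h$ in some interval $(0,\epsilon)$. We often use that a continuous family of maps, which at $h=0$ sends a compact set into an open set, also does so for small $h$. Results of~\cite{CP} are numbered as in the arXiv version.

\section{Discretizations of tangent bundles}

The following two definitions are those of~\cite{CP}.

\begin{definition}\label{def:discretization}
A \emph{$C^k$ discretization of $T\kM$}, $k\ge1$, consists of a continuous map $\psi(h,t,v)\in\kM$, defined on an open neighborhood of $\{(0,0)\}\times T\kM$ in $\RR^2\times T\kM$, and $C^1$ functions $\alpha^-(h)\le0\le\alpha^+(h)$ on an interval $[0,b)$, with $\alpha^+(h)-\alpha^-(h)=h$. It is required that
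\begin{enumerate}
\item at $t=0$, the curve $t\mapsto\psi(h,t,v)$ passes through $\tau(v)$ with velocity $v$;
\item the \emph{boundary maps}
\[
  \partial_h^+(v)\equiv\psi\bigl(h,\alpha^+(h),v\bigr),\qquad
  \partial_h^-(v)\equiv\psi\bigl(h,\alpha^-(h),v\bigr)
\]
are $C^k$ in $(h,v)$, and their $h$-derivatives at $h=0$ are $\dot\alpha^+(0)v$ and $\dot\alpha^-(0)v$, respectively.
\end{enumerate}
\end{definition}

Since $\alpha^+(0)=\alpha^-(0)=0$, the boundary maps are defined on an open neighborhood of $\{0\}\times T\kM$ in $[0,\infty)\times T\kM$. Beyond their smoothness, we use only that
\begin{equation}\label{eq:consistency}
  \partial_0^+=\partial_0^-=\tau,\qquad
  \frac d{dh}\bigg|_{h=0}\partial_h^+(v)-\frac d{dh}\bigg|_{h=0}\partial_h^-(v)=v.
\end{equation}

\begin{definition}\label{def:discrete}
A \emph{discrete tangent bundle of $\kM$} is a manifold $\kV$ of dimension $2\dim\kM$, with submersions $\partial^+,\partial^-\colon\kV\to\kM$, such that
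\begin{enumerate}
\item $\ker T\partial^+\cap\ker T\partial^-=0$; and
\item for each $m\in\kM$, exactly one $v\in\kV$ has $\partial^+(v)=\partial^-(v)=m$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:smoothness}
Throughout this section we assume that
\begin{equation}\tag{S}\label{eq:S}
  \mbox{the $h$-derivatives of the boundary maps are $C^1$ in $(h,v)$.}
\end{equation}
This is automatic if $k\ge2$. In~\cite{CP} smoothness is left to a standing convention, and the proof there needs $k\ge2$, because one derivative is lost in the division by $h$ before the inverse function theorem is applied. Example~\ref{ex:C1} shows that the statement is false for general $C^1$ discretizations.
\end{remark}

\begin{theorem}\label{thm:main}
Let $(\psi,\alpha^+,\alpha^-)$ be a $C^k$ discretization of $T\kM$, where either $k\ge2$, or $k=1$ and~\eqref{eq:S} holds. Let $\kM_0\subseteq\kM$ be open and relatively compact. Then there are $a>0$ and open sets $\kV_h\subseteq T\kM$, $0<h<a$, such that
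\begin{enumerate}
\item $(\kV_h,\partial_h^+,\partial_h^-)$ is a discrete tangent bundle of $\kM_0$;
\item $\partial_h^\pm$ is a $C^k$ diffeomorphism from $\kV_h$ onto an open neighborhood of $\Delta(\kM_0)$ in $\kM_0\times\kM_0$;
\item every compact subset of $T\kM_0$ is contained in $\kV_h$ for small $h$.
\end{enumerate}
\end{theorem}

Item~3 is stated in~\cite{CP} for a single vector. Here one family $\kV_h$ serves for every bounded range of velocities over a compact set.

Say that $\partial_h^\pm$ \emph{embeds} a subset of $T\kM$ if it is defined and injective on that set and has invertible derivative at each of its points. A chart of $\kM$ with image $\RR^n$ identifies the tangent bundle of its domain with $\RR^{2n}=\{(x,u)\}$. By a \emph{ball} we mean a closed Euclidean ball $B\subseteq T\kM$ in such coordinates, centered at the origin and of radius at least~$1$. Its \emph{core} is the open subset $|x|<\frac12$ of $\kM$. Every point of $\kM$ is in the core of a ball. Since the radius may be large, any two vectors with the same base point are in the interior of one ball.

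\begin{lemma}\label{lem:ball}
Let $B$ be a ball. For small $h$, the map $\partial_h^\pm$ embeds $B$, and $\partial_h^\pm(B)$ contains $(m,m)$ for every $m$ in the core of $B$.
\end{lemma}

\begin{proof}
For small $h$, both boundary maps send $B$ into the chart. Put $f(h,v)\equiv\partial_h^+(v)-\partial_h^-(v)$ and
\[
  G_h(v)\equiv\biggl(\partial_h^-(v),\ \int_0^1\frac{\partial f}{\partial h}(sh,v)\,ds\biggr).
\]
By~\eqref{eq:consistency}, $G_0$ is the identity, and for $h>0$ the integral equals $f(h,v)/h$. Thus
\[
  \partial_h^\pm=A_h\circ G_h,\qquad A_h(x,u)\equiv(x+hu,\,x),
\]
where $A_h$ is a linear isomorphism for $h>0$. By~\eqref{eq:S}, $G_h(v)$ and its $v$-derivative are continuous in $(h,v)$, including at $h=0$. So, for small $h$, the map $R_h(v)\equiv v-G_h(v)$ satisfies
\[
  |R_h|\le\tfrac12,\qquad \|DR_h\|\le\tfrac12\qquad\mbox{on $B$.}
\]
Then $DG_h=I-DR_h$ is invertible. Since $B$ is convex, $R_h$ is $\frac12$-Lipschitz on $B$, and so $|G_h(v)-G_h(w)|\ge\frac12|v-w|$. Hence $\partial_h^\pm$ embeds $B$. If $|m|<\frac12$, then $v\mapsto(m,0)+R_h(v)$ is a contraction of $B$ into itself. Its fixed point has $G_h(v)=(m,0)$, that is, $\partial_h^\pm(v)=(m,m)$.
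\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First we show that \emph{$\partial_h^\pm$ embeds any given compact $K\subseteq T\kM$ for small $h$.} Cover the compact set
\[
  \bigl\{(v,w)\in K\times K:\tau(v)=\tau(w)\bigr\}
\]
by finitely many products $\Int B_i\times\Int B_i$, where the $B_i$ are balls. The uncovered pairs of $K\times K$ form a compact set on which $\partial_0^-(v)\ne\partial_0^-(w)$, and so $\partial_h^-(v)\ne\partial_h^-(w)$ on that set for small $h$. Therefore two vectors of $K$ with the same image under $\partial_h^\pm$ lie in one $B_i$, and by Lemma~\ref{lem:ball} they are equal. The $B_i$ cover $K$, so the lemma also gives invertibility of the derivative.

Next, choose compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $T\kM$, and $\epsilon_j>0$ such that $\partial_h^\pm$ embeds $K_j$ for $0<h<\epsilon_j$. Define
\[
  U_h\equiv\bigcup_{j\,:\,h<\epsilon_j}\Int K_j.
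\]
Any two points of $U_h$ lie in a single member of this nested union, so $\partial_h^\pm$ embeds $U_h$. By the inverse function theorem, it is a $C^k$ diffeomorphism from $U_h$ onto an open set. Each compact subset of $T\kM$ lies in some $\Int K_j$, and hence in $U_h$ for small $h$.

Finally, cover the closure of $\kM_0$ by the cores of finitely many balls. Choose $a>0$ so that, for $0<h<a$, these balls lie in $U_h$ and satisfy the conclusion of Lemma~\ref{lem:ball}. Then $\partial_h^\pm(U_h)\supseteq\Delta(\kM_0)$, so Item~2 holds for
\[
  \kV_h\equiv U_h\cap(\partial_h^\pm)^{-1}(\kM_0\times\kM_0).
\]
Item~1 follows, because the two components of this diffeomorphism are submersions whose kernels meet only in zero, and each $(m,m)$ has exactly one preimage. For Item~3, a compact subset of $T\kM_0$ is sent into $\kM_0\times\kM_0$ at $h=0$, hence for small $h$, and it also lies in $U_h$ for small $h$.
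\end{proof}

The sets $U_h$ do not depend on $\kM_0$, and they fit together as $h$ varies. This gives the smooth dependence on $h$ that is needed to define exact discrete Lagrangians.

\begin{corollary}\label{cor:family}
There is an open neighborhood $U$ of $\{0\}\times T\kM$ in $[0,\infty)\times T\kM$ such that $(h,v)\mapsto\bigl(h,\partial_h^\pm(v)\bigr)$ is a $C^k$ diffeomorphism from $U\cap\{h>0\}$ onto an open set. For each relatively compact open $\kM_0$, that set contains $(0,a)\times\Delta(\kM_0)$ for some $a>0$. This applies to $\partial_h^\pm=(\tau\circ F_h,\tau)$, where $F_h$ is the flow of any $C^k$ second order vector field, $k\ge1$.
\end{corollary}

\begin{proof}
Take $U\equiv\bigcup_j[0,\epsilon_j)\times\Int K_j$, whose slice at $h>0$ is $U_h$. For $h>0$ the map is injective, and its derivative is block triangular with invertible diagonal blocks. The assertion about $\Delta(\kM_0)$ was shown above. For a flow, use $\psi(h,t,v)\equiv\tau(F_t(v))$, $\alpha^-\equiv0$ and $\alpha^+\equiv h$. Condition~\eqref{eq:S} holds because $\frac d{dh}\tau(F_h(v))=F_h(v)$ is $C^1$.
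\end{proof}

Two examples show what cannot be added to these statements.

\begin{example}\label{ex:C1}
Let $\kM\equiv\RR$, $\alpha^-\equiv0$, $\alpha^+\equiv h$, and
\[
  \psi\bigl(h,t,(x,u)\bigr)\equiv x+g(t,u),\qquad
  g(t,u)\equiv\frac{tu^3}{t^2+u^2},\qquad g(0,0)\equiv0.
\]
The function $g$ is smooth away from the origin and homogeneous of degree two, so it is $C^1$. Also $g(0,u)=0$ and $\frac{\partial g}{\partial t}(0,u)=u$, so this is a $C^1$ discretization. For $h>0$ the two boundary maps agree only at $u=0$, and there both have derivative $dx$. The two conditions of Definition~\ref{def:discrete} are therefore incompatible, for any choice of $\kV_h$ and any nonempty $\kM_0$.
\end{example}

\begin{example}
The solutions of $\ddot x=-\dot x^3$ have $\dot x(t)=u/\sqrt{1+2u^2t}$, so $|x(h)-x(0)|<\sqrt{2h}$ for every initial velocity $u$. Thus the image in Corollary~\ref{cor:family} need not contain all points with $h>0$ of a neighborhood of $\{0\}\times\Delta(\kM)$. The description of the image in Corollary~2 of~\cite{CP}, and in the proof of Proposition~1 there, should be replaced by the one above. This may be the point raised in~\cite{FGG}.
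\end{example}

\section{Structures of discrete Lagrangian systems}

Once a discrete tangent bundle is available, the localization, momentum and symplecticity theorems of~\cite{CP} (Theorems~4, 7 and~9) follow from a single identity. We record this for completeness. The argument is the usual one by discrete Legendre transforms~\cite{CM,CP,MW}, and it plays no part in the proof of Theorem~\ref{thm:main}.

Let $(\kV,\partial^+,\partial^-)$ be a discrete tangent bundle of $\kQ$, with all data smooth. A discrete constrained Lagrangian system is specified by a one form $\sigma$ on $\kV$, a submanifold $\kD\subseteq\kV$ on which $\partial^+$ and $\partial^-$ are submersions, and subspaces $\kE_v\subseteq T_{\partial^+(v)}\kQ$ depending smoothly on $v\in\kD$. A sequence $v_1,\ldots,v_N\in\kD$ with $\partial^+(v_i)=\partial^-(v_{i+1})$ is an \emph{evolution} if $\sum_i\sigma(\delta v_i)=0$ for all $\delta v_i\in T_{v_i}\kV$ such that
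\[
  T\partial^-(\delta v_1)=0,\quad T\partial^+(\delta v_N)=0,\quad
  \delta q_i\equiv T\partial^+(\delta v_i)=T\partial^-(\delta v_{i+1})\in\kE_{v_i}\quad(i<N).
\]
An \emph{evolution map} is a smooth map $F$, from an open subset of $\kD$ into $\kD$, such that every pair $(v,F(v))$ is an evolution.

Because $T_v\partial^\pm$ is an isomorphism, there are unique covectors $p^+(v)$ at $\partial^+(v)$ and $p^-(v)$ at $\partial^-(v)$ such that
\[
  \sigma=\theta^+-\theta^-,\qquad
  \theta^+\equiv p^+\circ T\partial^+,\qquad
  \theta^-\equiv p^-\circ T\partial^-.
\]
Let $\kK$ be the distribution $\{\delta v\in T_v\kD:T\partial^+(\delta v)\in\kE_v\}$ on $\kD$. Its \emph{curvature} is the tensor which sends sections $X,Y$ of $\kK$ to $-[X,Y]$ modulo $\kK$.

\begin{proposition}
Let $F$ be an evolution map.
\begin{enumerate}
\item A sequence is an evolution if and only if each consecutive pair is.
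\item Suppose a Lie group acts on $\kV$ and $\kQ$, that $\partial^+$ and $\partial^-$ are equivariant, and that $\sigma$ annihilates the infinitesimal generators $\xi v$ for $v\in\kD$. Put $J_\xi(v)\equiv\theta^+(\xi v)=\theta^-(\xi v)$. Then $J_\xi(F(v))=J_\xi(v)$ whenever $\xi\,\partial^+(v)\in\kE_v$.
\item Let $\kK^0$ be a $TF$ invariant subbundle of $\kK$, over a subset of $\kD$, on which both $d\sigma$ and the curvature of $\kK$ vanish. Then $d\theta^+$ and $d\theta^-$ agree on $\kK^0$, and $F$ preserves their common restriction.
\end{enumerate}
\end{proposition}

\begin{proof}
For an admissible variation,
\[
  \sum_{i=1}^N\sigma(\delta v_i)=\sum_{i=1}^{N-1}\bigl\langle p^+(v_i)-p^-(v_{i+1}),\delta q_i\bigr\rangle,
\]
and the $\delta q_i\in\kE_{v_i}$ can be prescribed independently. So the sequence is an evolution exactly when each $p^+(v_i)-p^-(v_{i+1})$ annihilates $\kE_{v_i}$. This proves Item~1. Pairing $p^+(v)-p^-(F(v))$ with $\xi\,\partial^+(v)$ gives Item~2.

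Since $\partial^-\circ F=\partial^+$, the one form $\beta\equiv\theta^+-F^*\theta^-$ equals $(p^+-p^-\circ F)\circ T\partial^+$, and so it annihilates $\kK$. Hence $d\beta(X,Y)=-\beta([X,Y])$ for sections $X,Y$ of $\kK$, and $d\beta$ vanishes on $\kK^0$ by the curvature hypothesis. On $\kK^0$, then, $F^*d\theta^-=d\theta^+=d\theta^-+d\sigma=d\theta^-$.
\end{proof}

\section{Concluding remarks}

The degeneration of the boundary maps at $h=0$ is confined, in each chart, to the linear factor $A_h$. The existence of discrete tangent bundles depends only on injectivity, rank, and the attainment of the diagonal, and each of these can be checked one ball at a time. A globally defined blow-up carries more information, since it provides an invariant limiting object at $h=0$. That is valuable in the error analysis of variational integrators~\cite{FGG,PC}, but the discrete phase spaces themselves can be constructed without it.

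\end{document}
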